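# A Short Derivation of the Reliability and Secrecy Functions of the Wiretap Channel under Cost Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Endo and Sasaki established exponential bounds on the decoding error and the divergence distance for a memoryless wiretap channel with an auxiliary channel and an input cost constraint. We give a simpler proof of their theorem, for arbitrary alphabets and under both the average and the maximum criterion. The codebook is drawn without regard to cost, and the encoder repeats its random choices until the input is affordable. Once a message is weighted by the success probability of one trial, the classical reliability and resolvability estimates apply directly. A single averaging then selects the codebook and the messages. No set of good auxiliary words and no modified ensemble are needed.

## I. Introduction

The wiretap channel of Wyner [1] and of Csiszár and Körner [2] models communication that must be reliable for Bob and secret from Eve. Without cost constraint, Gallager's bound [3] gives an exponent for Bob's error probability, and Hayashi [4] gave one for the information leaked to Eve.

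Han, Endo and Sasaki [5] obtained such a pair of exponents when every transmitted word must meet a cost constraint. Their main theorem is [5, Theorem 3.3], with the exponent form [5, Theorem 3.4] and the maximum-criterion form [5, Theorem 3.5]. The difficulty is the auxiliary channel inside the encoder: its output is random, so the cost of a transmission is not determined by the codeword. Their proof has four stages.

1. A coding theorem is proved for ensembles that already obey the constraint, with Markov's inequality used to choose the codebook.
2. A second Markov argument finds a set $\mathcal T_0$ of auxiliary words that are likely enough to produce an affordable input.
3. The codeword distribution is conditioned on $\mathcal T_0$, and the auxiliary channel is renormalized word by word.
4. A third Markov argument removes bad messages for the maximum criterion.

Later work has gone in other directions. Bastani Parizi, Telatar and Merhav [6] determined exact random coding secrecy exponents for finite alphabets by the method of types. Hayashi and Chen [7] treated a cost constraint together with an auxiliary channel by constant composition codes, which apply directly only to finite input alphabets. Sreekumar et al. [8] found the cost-constrained secrecy capacity by superposition coding and a two-step expurgation. We know of no proof of the theorem of [5] in its full generality other than the original one.

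Our proof has no counterpart of stages 2 and 3, and it replaces the selections in stages 1 and 4 by one averaging. If the input is too expensive, Alice draws *both* the codeword and the input again. This leaves one normalizing constant $T_i$ for each message $i$, in place of one for each codeword. Multiplying the error probability and the divergence by $T_i$ cancels it. We then score each message and keep those with the highest scores.

The two pointwise estimates in the proof are classical, and we include their derivations. Bob's is due to Gallager [3]. Eve's combines the Jensen step of Han and Verdú [9, p. 768] with the power bound and the Hölder step used in [4] and [5, Appendix A]. Our encoder is related to the likelihood encoder of Song, Cuff and Poor [10] and to Muramatsu's constrained random number generator [11], which also sample with nonuniform weights. What we add is the cancellation of $T_i$ and the single score.

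Section II fixes the notation. Section III states a bound for general channels and derives from it the theorem of [5] and its strengthened version. Section IV concludes. The coding argument is contained in Appendix A.

## II. Preliminaries and notation

*A. Wiretap channel*

A wiretap channel is a pair of channels $W_B^n:\mathcal X^n\to\mathcal Y^n$ to Bob and $W_E^n:\mathcal X^n\to\mathcal Z^n$ to Eve. The alphabets are arbitrary. For nondiscrete alphabets, $W_B^n(\mathbf y|\mathbf x)$ and $W_E^n(\mathbf z|\mathbf x)$ are jointly measurable densities with respect to $\sigma$-finite measures, and sums denote the corresponding integrals. Logarithms are natural, $0\log0=0$ and $0^0=1$.

*B. Codes and cost constraint*

A code with $M$ messages consists of a stochastic encoder into $\mathcal X^n$ and a decoder on $\mathcal Y^n$. Given a cost $c_n:\mathcal X^n\to[0,\infty)$, put
$$\mathcal X^n(\Gamma)=\{\mathbf x: c_n(\mathbf x)\le n\Gamma\}.$$
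The code *satisfies cost constraint $\Gamma$* if, for each message, the transmitted word lies in $\mathcal X^n(\Gamma)$ with probability one.

*C. Measures of reliability and secrecy*

Let $\epsilon_i$ be Bob's error probability for message $i$, and let $P^{(i)}$ be the distribution of Eve's output. Put $\delta_i=D(P^{(i)}\|\pi_n)$. As in [5], the target $\pi_n$ is Eve's output distribution under an input distribution fixed before the code is chosen. The average and maximum criteria are
$$\epsilon_n^B=\frac1M\sum_i\epsilon_i,\qquad \delta_n^E=\frac1M\sum_i\delta_i,\qquad \text{m-}\epsilon_n^B=\max_i\epsilon_i,\qquad \text{m-}\delta_n^E=\max_i\delta_i .$$

*D. Concatenation*

Let $V^n$ be an auxiliary variable with distribution $Q$ on $\mathcal V^n$, and let $X^n$ be its output through an auxiliary channel $P_{X^n|V^n}$. We do not assume that $X^n$ meets the cost constraint. Fix a measurable *acceptance set* $G\subset\mathcal V^n\times\mathcal X^n(\Gamma)$ with
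$$\mu=\Pr\{(V^n,X^n)\in G\}>0 .$$
Define
$$w_B(\mathbf y|\mathbf v)=\sum_{\mathbf x}\mathbf 1_G(\mathbf v,\mathbf x)\,P_{X^n|V^n}(\mathbf x|\mathbf v)\,W_B^n(\mathbf y|\mathbf x),\tag{2.1}$$
and define $w_E(\mathbf z|\mathbf v)$ in the same way from $W_E^n$. These kernels are not normalized. Both have total mass
$$\gamma(\mathbf v)=\Pr\{(V^n,X^n)\in G\mid V^n=\mathbf v\}\le1 .$$
Our target is Eve's output distribution given acceptance:
$$\pi_n(\mathbf z)=\mu^{-1}\,\mathrm E\,w_E(\mathbf z|V^n).\tag{2.2}$$

## III. Bounds on reliability and secrecy

*A. General wiretap channel*

For $w=w_B$ or $w_E$ and $-1<t\le1$, let
$$\Phi(t|w)=\sum_{\mathbf y}\Bigl(\mathrm E\,w(\mathbf y|V^n)^{\frac1{1+t}}\Bigr)^{1+t},$$
where the sum runs over the outputs of $w$.

**Theorem 3.1.** Let $M,L$ be positive integers and let $0<\theta<\mu$. Put $N=\lfloor M/\theta\rfloor$, $\lambda=2/(\mu-\theta)$, and
$$\Lambda_B=\inf_{0\le\rho\le1}(NL)^\rho\,\Phi(\rho|w_B),\qquad \Lambda_E=\inf_{0<\rho<1}\frac{\Phi(-\rho|w_E)}{\rho L^\rho}.$$
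Then some code with $M$ messages satisfies cost constraint $\Gamma$ and
$$\text{m-}\epsilon_n^B\le\lambda\Lambda_B,\qquad \text{m-}\delta_n^E\le\lambda\Lambda_E,\tag{3.1}$$
$$\epsilon_n^B\le(1-\theta)\lambda\Lambda_B,\qquad \delta_n^E\le(1-\theta)\lambda\Lambda_E.\tag{3.2}$$

*Proof:* See Appendix A.

**Remark 3.1** (The case $\mu=1$). Taking $M/(M+1)<\theta<1$ gives $N=M$ and $(1-\theta)\lambda=2$. Then (3.2) is the $\phi$-form of [5, Theorem 3.1]. The $\psi$-form follows by omitting the last inequality in (A.4) and defining $\Lambda_E$ accordingly.

**Remark 3.2** (Why the codeword is redrawn). Suppose that we instead conditioned the ensemble of pairs $(V^n,X^n)$ on $G$. The inner expectation in Eve's bound would become
$$\mu^{-1}\,\mathrm E\bigl[\gamma(V^n)^{1-p}\,w_E(\mathbf z|V^n)^p\bigr],\qquad p=\frac1{1-\rho}>1,$$
and the factor $\gamma^{1-p}$ is unbounded. The set $\mathcal T_0$ of [5] serves to bound $\gamma$ from below. With our encoder the normalizer never enters the $p$-th power, so no lower bound on $\gamma$ is required.

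*B. Stationary memoryless wiretap channel*

Now let $W_B^n,W_E^n$ be the $n$-fold products of $W_B,W_E$, and let $c_n(\mathbf x)=\sum_kc(x_k)$. Let the pairs $(V_k,X_k)$ be i.i.d., with $V\sim q$, auxiliary channel $P_{X|V}$, and $\mathrm E\,c(X)\le\Gamma$. For $-1<t\le1$ and $r\ge0$ define
$$\phi(t|W,q,r)=-\log\sum_y\Biggl(\sum_vq(v)\Bigl[\sum_xW(y|x)P_{X|V}(x|v)\,e^{(1+t)r[\Gamma-c(x)]}\Bigr]^{\frac1{1+t}}\Biggr)^{1+t}.\tag{3.3}$$
For positive integers $M,L$, write
$$K_B(\rho,r)=(ML)^\rho e^{-n\phi(\rho|W_B,q,r)}\qquad(0\le\rho\le1),$$
$$K_E(\rho,r)=\frac{e^{-n\phi(-\rho|W_E,q,r)}}{\rho L^\rho}\qquad(0<\rho<1).$$
Finally, set
$$\mu_n=\Pr\{X^n\in\mathcal X^n(\Gamma)\},\qquad \beta_n=1-\sqrt{1-\mu_n}.$$
These are the constants of the same names in [5]. Since $\mu_n\ge\Pr\{c(X)\le\Gamma\}^n>0$, we have $0<\beta_n\le\mu_n$.

**Theorem 3.2.** For all positive integers $n,M,L$, there are codes with $M$ messages that satisfy cost constraint $\Gamma$ and the following bounds.

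1. Under the average criterion,
$$\epsilon_n^B\le\frac{2}{\beta_n^{1+\rho}}K_B(\rho,r),\qquad \delta_n^E\le\frac2{\beta_n}K_E(\rho,r).\tag{3.4}$$
2. Under the maximum criterion,
$$\text{m-}\epsilon_n^B\le\Bigl(\frac3{\mu_n}\Bigr)^{1+\rho}K_B(\rho,r),\qquad \text{m-}\delta_n^E\le\frac3{\mu_n}K_E(\rho,r).\tag{3.5}$$

In each part, one code works for all $\rho$ and $r$, which may be chosen separately for Bob and Eve.

*Proof:* See Appendix B.

**Corollary 3.1** (The theorem of Han, Endo and Sasaki). There are constants $\alpha_n,\beta_n\in(0,1]$ with
$$\liminf_{n\to\infty}\alpha_n\ge\lim_{n\to\infty}\beta_n\in\{1,\ 1-1/\sqrt2\}$$
such that, for all $M,L$, some code with $M$ messages satisfies cost constraint $\Gamma$ and, for all $\rho$ and $r$,
$$\epsilon_n^B\le\frac{2K_B(\rho,r)}{\alpha_n^{1+\rho}\beta_n},\qquad \delta_n^E\le\frac{2K_E(\rho,r)}{\alpha_n^{1-\rho}\beta_n}.\tag{3.6}$$
The same holds under the maximum criterion, with the two factors $2$ replaced by $6\cdot3^\rho$ and $6$, respectively.

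*Proof:* Take $\beta_n$ as above and $\alpha_n=\beta_n$. Since $\beta_n\le\mu_n\le1$, the bounds follow from (3.4) and (3.5).

If $\mathrm E\,c(X)<\Gamma$ or $c(X)$ is constant, then $\mu_n\to1$ by the law of large numbers, so $\beta_n\to1$. If $\mathrm E\,c(X)=\Gamma$ and $0<\operatorname{Var}c(X)<\infty$, then $\mu_n\to1/2$ by the central limit theorem, so $\beta_n\to1-1/\sqrt2$.

These are the cases covered by the proof in [5]. The remaining case, with $\mathrm E\,c(X)=\Gamma$ and infinite variance, is treated in Appendix C. ∎

**Remark 3.3** (Reliability and secrecy functions). Put $M=e^{nR_B}$ and $L=e^{nR_E}$, take logarithms, and optimize over $\rho$ and $r$. This gives [5, Theorems 3.4 and 3.5], with limiting exponents
$$F_c=\sup_{r\ge0,\ 0\le\rho\le1}\bigl[\phi(\rho|W_B,q,r)-\rho(R_B+R_E)\bigr],$$
$$H_c=\sup_{r\ge0,\ 0<\rho<1}\bigl[\phi(-\rho|W_E,q,r)+\rho R_E\bigr].$$
The finite-$n$ definitions of $F_c$ and $H_c$ in [5] interchange $\alpha_n$ and $\beta_n$ relative to (3.6). This makes no difference here, as $\alpha_n=\beta_n$.

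**Remark 3.4** (Other choices of $\alpha_n$). The proof in [5] takes $\alpha_n=Q(\mathcal T_0)$ for a set $\mathcal T_0$ on which $\gamma\ge\beta_n$, and guarantees $\alpha_n\ge\beta_n$. We do not need such a set. If one is given, Theorem 3.1 also returns that particular $\alpha_n$ and the target used in [5]. Replace $Q$ by $Q(\cdot|\mathcal T_0)$, and condition the auxiliary channel on $\mathcal X^n(\Gamma)$. Then $\mu=1$, and $\Phi(t|w)$ grows by a factor of at most $\alpha_n^{-(1+t)}\beta_n^{-1}$. Remark 3.1 and (B.1) give (3.6), and $\theta=1/3$ gives the maximum version.

*C. A strengthened form*

The acceptance set may also depend on the auxiliary word, so the refinement [5, Theorem 3.6] needs no new coding argument. Let $\bar c(v)=\mathrm E[c(X)|V=v]$. For $s\ge0$, define $\phi(t|W,q,s,r)$ by replacing $q(v)$ with $q(v)e^{s[\Gamma-\bar c(v)]}$ in (3.3). Fix $1/2<a<1$, and put
$$G_n=\Bigl\{(\mathbf v,\mathbf x):\ \sum_kc(x_k)\le n\Gamma,\ \ \sum_k\bar c(v_k)\le n\Gamma+n^a\Bigr\}.$$

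**Theorem 3.3.** Theorem 3.2 remains true with $\mu_n=\Pr\{(V^n,X^n)\in G_n\}$, and with $e^{-n\phi(t|W,q,r)}$ replaced by
$$e^{(1+t)sn^a-n\phi(t|W,q,s,r)}$$
for any $s\ge0$. If $\mathrm E\,c(X)<\Gamma$ or $\operatorname{Var}c(X)<\infty$, the limit of $\beta_n$ is unchanged.

*Proof:* The event $\bar c(V)\le\Gamma$ has positive probability, and on it $\Pr\{c(X)\le\Gamma\,|\,V\}>0$. Hence $\mu_n>0$. In Appendix B take $G=G_n$, and multiply the bound on $\mathbf 1_G$ by
$$\exp\Bigl[(1+t)s\Bigl(n\Gamma+n^a-\sum_k\bar c(v_k)\Bigr)\Bigr],$$
which is at least $1$ on $G_n$. The same factorization gives the stated bounds.

The second condition in $G_n$ holds with probability tending to one. This follows from the law of large numbers if $\mathrm E\,c(X)<\Gamma$. Otherwise it follows from Chebyshev's inequality and $\operatorname{Var}\bar c(V)\le\operatorname{Var}c(X)$. ∎

## IV. Concluding remarks

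The reliability and secrecy functions of [5] follow from an unconstrained i.i.d. codebook, two classical inequalities and one averaging. The exponents are those of [5], and the parameter $\theta$ lets the same argument serve both criteria. Since $G$ is arbitrary, Theorem 3.1 also covers several simultaneous constraints, or a thin cost shell as in [3].

We have not discussed the secrecy capacity formula [5, Theorem 3.7], which is a separate statement with a converse part. Sreekumar et al. [8] showed that a formula with one auxiliary variable is not exact in general under a cost constraint. This does not affect the bounds proved here.

## Appendix A. Proof of Theorem 3.1

*1) The code.* Draw $NL$ words $V_{ij}$, for $1\le i\le N$ and $1\le j\le L$, independently from $Q$. To send message $i$, Alice draws $j$ uniformly and then draws $\mathbf x$ from $P_{X^n|V^n}(\cdot|V_{ij})$. If $(V_{ij},\mathbf x)\in G$, she transmits $\mathbf x$. Otherwise she starts again with a fresh $j$. One trial succeeds with probability
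$$T_i=\frac1L\sum_j\gamma(V_{ij}),\qquad\text{where } 0\le T_i\le1\text{ and }\mathrm E\,T_i=\mu .$$
If $T_i>0$, she transmits an affordable word with probability one. The accepted index $j$ and Bob's output then have joint density $w_B(\mathbf y|V_{ij})/(LT_i)$, and similarly for Eve. If $T_i=0$, set $\epsilon_i=\delta_i=0$; such messages will be discarded.

Bob finds a pair $(i,j)$ that maximizes $w_B(\mathbf y|V_{ij})$ and declares $i$. We claim that
$$\mathrm E[T_i\epsilon_i]\le\Lambda_B,\qquad \mathrm E[T_i\delta_i]\le\Lambda_E.\tag{A.1}$$

*2) Reliability.* An error requires some other word to have a value of $w_B(\mathbf y|\cdot)$ at least that of the accepted word. For fixed $\mathbf y$, let $\xi_1,\dots,\xi_{NL}$ be the i.i.d. values $w_B(\mathbf y|V_{i'j'})$. By symmetry,
$$\mathrm E[T_i\epsilon_i]\le\sum_{\mathbf y}\mathrm E\bigl[\xi_1\mathbf 1\{\xi_k\ge\xi_1\text{ for some }k\ge2\}\bigr].$$
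Put $p=1/(1+\rho)$, so that $\xi_1=\xi_1^p(\xi_1^p)^\rho$. By independence and the concavity of $u^\rho$, the summand is at most
$$\mathrm E\Bigl[\xi_1^p\Bigl(\sum_{k\ge2}\xi_k^p\Bigr)^{\rho}\Bigr]\le(NL)^\rho\,(\mathrm E\,\xi_1^p)^{1+\rho}.\tag{A.2}$$
Summing over $\mathbf y$ and minimizing over $\rho$ gives the first half of (A.1).

*3) Secrecy.* Put $S(\mathbf z)=\frac1L\sum_jw_E(\mathbf z|V_{ij})$ and $\bar S(\mathbf z)=\mathrm E\,S(\mathbf z)$. Then $P^{(i)}=S/T_i$ and $\pi_n=\bar S/\mu$, so
$$T_i\delta_i=\sum_{\mathbf z}S\log\frac{S}{\bar S}-T_i\log\frac{T_i}{\mu}.\tag{A.3}$$
Both sides vanish if $T_i=0$. By Jensen's inequality $\mathrm E[T_i\log(T_i/\mu)]\ge0$, so that term can be dropped. Expectation and summation may be interchanged because $S\log(S/\bar S)\ge-\bar S$. Points with $\bar S=0$ contribute nothing.

Fix $\mathbf z$ and let $\xi_j=w_E(\mathbf z|V_{ij})$. These are i.i.d. with mean $\bar S$, and
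$$
\begin{aligned}
\mathrm E\Bigl[S\log\frac S{\bar S}\Bigr]
&=\mathrm E\Bigl[\xi_1\log\frac{\xi_1+\dots+\xi_L}{L\bar S}\Bigr]
\le\mathrm E\Bigl[\xi_1\log\Bigl(1+\frac{\xi_1}{L\bar S}\Bigr)\Bigr]\\
&\le\frac{\mathrm E\bigl[\xi_1(\xi_1/\bar S)^\rho\bigr]}{\rho L^\rho}
\le\frac{\bigl(\mathrm E\,\xi_1^{1/(1-\rho)}\bigr)^{1-\rho}}{\rho L^\rho}.
\end{aligned}\tag{A.4}
$$
The four steps use, in order, symmetry, Jensen's inequality given $\xi_1$, the bound $\log(1+u)\le u^\rho/\rho$, and Hölder's inequality with $\mathrm E[\xi_1/\bar S]=1$. Summing over $\mathbf z$ and minimizing over $\rho$ gives the second half of (A.1).

*4) Selection.* Monotonicity of power means gives $0<\Phi(1|w_B)\le\Lambda_B\le\mu$ and $\Lambda_E\ge\mu/L$. Give message $i$ the score
$$\sigma_i=T_i\Bigl(1-\frac{u_i}\lambda\Bigr),\qquad u_i=\frac{\epsilon_i}{\Lambda_B}+\frac{\delta_i}{\Lambda_E},$$
omitting the last term if $\Lambda_E=\infty$. Then $\sigma_i\le1$, and (A.1) gives
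$$\mathrm E\,\sigma_i\ge\mu-\frac2\lambda=\theta .$$
Fix a codebook whose mean score is at least $\theta$, and keep the $M$ messages with the highest scores. If the decoder names a discarded message, let it output any kept message instead. This increases no kept $\epsilon_i$.

The total score is at least $N\theta>M-1$, and no score exceeds $1$. Hence all $M$ kept scores are positive. Every kept message therefore has $T_i>0$ and $u_i<\lambda$, which proves the cost constraint and (3.1).

The kept scores also have mean at least $\theta$, and each satisfies $\sigma_i\le1-u_i/\lambda$. So the kept $u_i$ have mean at most $(1-\theta)\lambda$, which proves (3.2). ∎

## Appendix B. Proof of Theorem 3.2

Take $G=\mathcal V^n\times\mathcal X^n(\Gamma)$, so that $\mu=\mu_n$. As in [5], insert
$$\mathbf 1_G(\mathbf v,\mathbf x)\le\prod_{k=1}^ne^{(1+t)r[\Gamma-c(x_k)]}$$
into (2.1). The resulting kernels and $Q$ are products, so
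$$\Phi(t|w_B)\le e^{-n\phi(t|W_B,q,r)},\qquad \Phi(t|w_E)\le e^{-n\phi(t|W_E,q,r)}.\tag{B.1}$$
Since $N\le M/\theta$, we get $\Lambda_B\le\theta^{-\rho}K_B(\rho,r)$ and $\Lambda_E\le K_E(\rho,r)$ for all $\rho$ and $r$.

For (3.5), take $\theta=\mu_n/3$ in (3.1). Then $\lambda=3/\mu_n$.

For (3.4) with $\mu_n<1$, take $\theta=\beta_n$ in (3.2). Then $\mu_n-\beta_n=\beta_n(1-\beta_n)>0$, so $(1-\theta)\lambda=2/\beta_n$. If $\mu_n=1$, then $\beta_n=1$ and Remark 3.1 applies. ∎

## Appendix C. Costs of infinite variance

Theorem 3.2 needs no variance assumption. This appendix only supplies the particular limit of $\beta_n$ asserted in Corollary 3.1 when $\mathrm E\,c(X)=\Gamma$ and $\operatorname{Var}c(X)=\infty$. The central limit argument of [5] does not reach this case. We use two known results, neither of which is needed elsewhere.

- The sum of $n$ independent nonnegative variables of mean one is less than $n+1$ with probability at least $1/e$ ([12, Theorem 1.3]; see also [13]).
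- For the partial sums $\Sigma_n$ of nonconstant i.i.d. variables and fixed $h>0$, we have $\sup_x\Pr\{x\le\Sigma_n\le x+h\}\to0$ [14, Chapter III].

Here $\Gamma>0$. Applying both results to $c(X_k)/\Gamma$ gives $\liminf\mu_n\ge1/e$, so $\mu_n\ge0.36$ for all large $n$. For these $n$, redefine $\alpha_n=\beta_n=\beta:=1-1/\sqrt2$ and take $\theta=0.09$ in (3.2). Then
$$(1-\theta)\lambda\le\frac{1.82}{0.27}<\frac2\beta,\qquad \theta^{-\rho}\le\beta^{-2\rho}\le\beta^{-1-\rho}.$$
With (B.1), these give (3.6). The maximum version follows from (3.5), because $\beta\le\mu_n$. For the finitely many other $n$, keep the constants of Section III.B. ∎
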